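\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Optimal domains for concave operators and operator ideals]
{Optimal domains for concave operators and for operator ideals on
quasi-Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Delgado and S\'anchez P\'erez found the optimal domain of a Banach
space valued $q$-concave operator on a $\sigma$-order continuous
quasi-Banach function space. We show that every $\sigma$-order
continuous $(q,r)$-concave operator from an arbitrary quasi-Banach
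function space into a quasi-Banach space has an optimal domain among
all quasi-Banach function spaces. The continuity condition on the
operator is necessary for this to hold with control of the constants.
We then determine all the properties of ideal type for which optimal
domains always exist. They are the local ones and, among maximal
Banach operator ideals, those given by an inequality for disjoint
functions. Finally, we prove that a Dunford--Pettis operator has a
maximal Dunford--Pettis extension only when its integration operator
is Dunford--Pettis. This settles a question left open by Calabuig,
Jim\'enez Fern\'andez, Juan and S\'anchez P\'erez.
\end{abstract}

\maketitle

\section{Introduction}

Let $T\colon X(\mu)\to E$ be a continuous linear operator on a
quasi-Banach function space. Assume for the moment that $E$ is a
Banach space and that $X(\mu)$ is $\sigma$-order continuous and
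contains a strictly positive function. Then $m_T(A)=T(\chi_A)$ is a
vector measure, and its integration operator $I_{m_T}\colon
L^1(m_T)\to E$ is the largest continuous extension of $T$ to a
$\sigma$-order continuous space. This theorem goes back to Curbera
and Ricker \cite{CR}; see \cite{ORS,DS2} for quasi-Banach function
spaces.

If $T$ has some further property, one may ask whether there is a
largest extension with that property, and how its domain is obtained
from $m_T$. The \emph{problem} has been studied one property at a
time. For compactness and weak compactness \cite{O}, and for
AM-compactness \cite{CJJS}, a largest extension exists only if
$I_{m_T}$ already has the property. For Dunford--Pettis operators
there are partial results in \cite{CJJS}, and the question is recorded
as open in \cite{DS}. In the positive direction, the main theorem of
Delgado and S\'anchez P\'erez \cite{DS} says that, under the
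assumptions above, a $q$-concave operator has a largest $q$-concave
extension among $\sigma$-order continuous spaces. Its domain is the
$q$-concave core $qL^1(m_T)$. They prove the corresponding result for
$(p,q)$-power-concave operators as well.

Our first aim is to free that theorem from its hypotheses on the
spaces. Let $X(\mu)$ be any quasi-Banach function space, $E$ any
quasi-Banach space and $0<r\le q<\infty$. We prove that a
$(q,r)$-concave operator has a largest $(q,r)$-concave extension among
\emph{all} quasi-Banach function spaces, with exact constants,
provided that the operator itself is $\sigma$-order continuous
(Theorem \ref{THM:concave}; Corollary \ref{COR:power} treats
power-concavity). This proviso is automatic in \cite{DS}. It is
necessary if one asks either for control of the constants or for
optimal domains of the restrictions of $T$ (Theorem
\ref{THM:necessity}). It is not necessary for the bare existence of a
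largest domain (Example \ref{EX:singular}).

The quasi-norm used in this part is of a familiar kind. The
factorization of concave operators through concave Banach lattices is
studied by Reisner \cite{R}, and a similar quasi-norm for quasi-Banach
targets occurs in Kalton and Montgomery-Smith \cite[Theorem 4.1]{KM}.
Maximal factorizations through abstract Banach lattices are due to
Raynaud and Tradacete \cite{RT} for $q$-concave operators and to
Garc\'{\i}a-S\'anchez, Leung, Taylor and Tradacete \cite[\S\,4]{GLTT}
for $(q,1)$-concave ones. An optimal domain must in addition consist
of functions on the given measurable space, and this is what fails
for some operators.

Our second aim is to find all the properties for which the theorem of
\cite{DS} is true. We consider every property given by a complete
quasi-norm which behaves like an ideal norm with respect to
multiplication operators. The key fact is that the \emph{union} of the
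$\sigma$-order continuous spaces on which the integration operator has
the property is always a quasi-Banach function space (Theorem
\ref{THM:core}). It follows that optimal domains always exist exactly
when the property is local, and that they are then given by this union
(Theorem \ref{THM:general} and Corollary \ref{COR:local}). For a
maximal Banach operator ideal, locality amounts to a concavity
inequality for disjoint functions (Theorem \ref{THM:maximal}). For
instance, optimal domains always exist for cotype $q$ if and only if
$q>2$, and for $(q,r)$-summing operators if and only if $r=1$ and
$q>2$.

In the last section we answer the Dunford--Pettis question: a largest
Dunford--Pettis extension exists if and only if $I_{m_T}$ is
Dunford--Pettis (Corollary \ref{COR:DP}). The same holds for strictly
singular operators and for every closed surjective ideal. It is false
for general closed ideals (Example \ref{EX:Hilbert}). For a single
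operator in an arbitrary ideal, considered without its restrictions,
we do not obtain a criterion.

\section{Preliminaries}

All spaces are real. We work on a measurable space $(\Omega,\Sigma)$
with arbitrary measures $\mu\colon\Sigma\to[0,\infty]$, of which only
the null sets matter.

\subsection{Quasi-Banach function spaces}

A \emph{quasi-Banach function space} (quasi-B.f.s.) is a solid linear
subspace $X(\mu)$ of $L^0(\mu)$ which is complete for a lattice
quasi-norm. It is a \emph{B.f.s.}\ if the quasi-norm is a norm. It is
\emph{$\sigma$-order continuous} if $f_n\downarrow0$ a.e.\ implies
$\Vert f_n\Vert_X\to0$, and it has the \emph{$\sigma$-property} if it
contains a strictly positive function. As in \cite{DS}, we say that
$[i]\colon X(\mu)\to Z(\xi)$ is \emph{well defined} if $\xi\ll\mu$ and
the $\xi$-class of every $f\in X(\mu)$ lies in $Z(\xi)$. That class is
again written $f$.

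We use the following facts from \cite[\S\,2.1]{DS}. A well defined map
$[i]$ is continuous. A convergent sequence has a subsequence
converging a.e.\ to the same limit. Sums, intersections and powers
$X(\mu)^p=\{f:|f|^p\in X(\mu)\}$ of quasi-B.f.s.\ are quasi-B.f.s.,
and these operations preserve $\sigma$-order continuity.

Call $f\in X(\mu)$ \emph{exhaustive} if $\Vert f\chi_{A_n}\Vert_X\to0$
for every disjoint sequence $(A_n)\subset\Sigma$. The exhaustive
functions form a closed set.

\begin{lemma}\label{LEM:exhaustive}
If $f\in X(\mu)$ is exhaustive, $|f_n|\le|f|$ and $f_n\to0$ a.e., then
$\Vert f_n\Vert_X\to0$. Consequently, $X(\mu)$ is $\sigma$-order
continuous if and only if its exhaustive functions are dense.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, the sets $B_n=\bigcup_{k\ge
n}\{|f_k|>\varepsilon|f|\}$ decrease to a null set. The sequence
$(f\chi_{B_n})$ is Cauchy, since otherwise there would be
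$n_1<n_2<\cdots$ with $\inf_k\Vert f\chi_{B_{n_k}\setminus
B_{n_{k+1}}}\Vert_X>0$. Its limit must be $0$. Now use
$|f_n|\le\varepsilon|f|+|f|\chi_{B_n}$. For the last assertion, note
also that in a $\sigma$-order continuous space every function is
exhaustive.
\end{proof}

\subsection{Operators and their domains}

Throughout, $E$ is a quasi-Banach space. By the Aoki--Rolewicz theorem
we may assume that its quasi-norm is an \emph{$s$-norm} for some
$0<s\le1$, that is, $\Vert x+y\Vert^s\le\Vert x\Vert^s+\Vert
y\Vert^s$. In particular it is continuous. Operators are linear and
continuous.

An \emph{extension} of $T\colon X(\mu)\to E$ is an operator $S\colon
Z(\xi)\to E$ on a quasi-B.f.s.\ such that $[i]\colon X(\mu)\to Z(\xi)$
is well defined and $T=S\circ[i]$. A quasi-B.f.s.\ $D(\eta)$ is the
\emph{optimal domain} of $T$ for a property P if $T$ has an extension
with P to $D(\eta)$, and $[i]\colon Z(\xi)\to D(\eta)$ is well defined
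whenever $T$ has an extension with P to $Z(\xi)$. It is unique up to
an equivalent quasi-norm.

The operator $T$ is \emph{$\sigma$-order continuous} if $Tf_n\to0$
whenever $|f_n|\le f\in X(\mu)$ and $f_n\to0$ a.e. This holds for
every operator on a $\sigma$-order continuous space.

\begin{remark}\label{REM:dense}
Suppose that $u\in X(\mu)$ is strictly positive and that $[i]\colon
X(\mu)\to Z(\xi)$ is well defined. For $f\in Z(\xi)$, the functions
$f\chi_{\{|f|\le nu\}}$ lie in $X(\mu)$, are dominated by $|f|$ and
tend to $f$ a.e. Hence $T$ has at most one $\sigma$-order continuous
extension to $Z(\xi)$, and $X(\mu)$ is dense in $Z(\xi)$ if the latter
is $\sigma$-order continuous.
\end{remark}

Let $0<r\le q\le\infty$ with $r<\infty$. The operator $T$ is
\emph{$(q,r)$-concave} if
\begin{equation}\label{EQ:concave}
\Big(\sum_{j=1}^n\Vert Tf_j\Vert^q\Big)^{\frac1q}\le
C\,\Big\Vert\Big(\sum_{j=1}^n|f_j|^r\Big)^{\frac1r}\Big\Vert_{X}
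\end{equation}
for some $C$ and all finite families in $X(\mu)$. The least $C$ is
denoted by $M_{q,r}(T)$. The case $r=q$ is $q$-concavity. For
$q=\infty$ the left side is read as a maximum, so that
$M_{\infty,r}(T)=\Vert T\Vert$.

\section{The $(q,r)$-variation of an operator}

Let $X(\mu)$ be any quasi-B.f.s.\ and let $T\colon X(\mu)\to E$ be
$(q,r)$-concave, where $q=\infty$ is allowed. Given a measurable
$f\colon\Omega\to[-\infty,\infty]$, call a finite family
$(f_j)\subset X(\mu)$ \emph{admissible} for $f$ if
$(\sum|f_j|^r)^{1/r}\le|f|$ $\mu$-a.e., and put
$$
\rho(f)=\rho_T(f)=\sup\Big\{\Big(\sum_j\Vert
Tf_j\Vert^q\Big)^{\frac1q}:\ (f_j)\text{ admissible for }f\Big\}.
$$
This functional is homogeneous and increases with $|f|$. On $X(\mu)$
we have $\Vert Tf\Vert\le\rho(f)\le M_{q,r}(T)\Vert f\Vert_X$.

\begin{lemma}\label{LEM:rho}
Let $t=\min\{s,q\}$. For real valued measurable functions the
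following statements hold:
\begin{itemize}
\item[(a)] $\rho(f+g)^t\le\rho(f)^t+\rho(g)^t$.

\item[(b)] $\big(\sum_{k=1}^n\rho(f_k)^q\big)^{1/q}\le
\rho\big((\sum_{k=1}^n|f_k|^r)^{1/r}\big)$.

\item[(c)] Let $S\colon Z(\xi)\to E$ be an extension of $T$, and let
$G(\xi)\supset Z(\xi)$ be a quasi-B.f.s. If $S$ satisfies
\eqref{EQ:concave} with the quasi-norm of $G(\xi)$ on the right, then
$\rho(f)\le C\Vert f\Vert_G$ for every $f\in G(\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\phi=|f|/(|f|+|g|)$, with $0/0=0$. If $(h_j)$ is admissible
for $f+g$, then $(\phi h_j)$ is admissible for $f$ and $((1-\phi)h_j)$
for $g$. It remains to note that $\ell^q(E)$ is $t$-normed.

(b) The union of admissible families for $f_1,\dots,f_n$ is admissible
for $(\sum|f_k|^r)^{1/r}$.

(c) If $(f_j)$ is admissible for $f$, then $Tf_j=Sf_j$ and
$(\sum|f_j|^r)^{1/r}\le|f|$ $\xi$-a.e.
\end{proof}

Suppose now that $T$ is $\sigma$-order continuous. A set $A\in\Sigma$
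is \emph{$T$-null} if $T(f\chi_A)=0$ for all $f\in X(\mu)$. These sets
form a $\sigma$-ideal. Let $\mu_T$ be a measure having exactly these
null sets, for instance the one with values $0$ and $\infty$. Note
that $\mu_T\ll\xi$ whenever $T$ has an extension to a space $Z(\xi)$.

The number $\rho(f)$ depends only on the $\mu_T$-class of $f$, because
an admissible family can be set equal to zero on a $T$-null set
without changing its image. Define
$$
V=\{f\in L^0(\mu_T):\rho(f)<\infty\},
$$
and let $L_{q,r}(T)$ be the closure of $[i]X(\mu)$ in $(V,\rho)$.

\begin{proposition}\label{PROP:space}
If $T$ is $\sigma$-order continuous, the following statements hold:
\begin{itemize}
\item[(a)] $V$ is a $\min\{s,q\}$-normed quasi-B.f.s., and $0\le
f_n\uparrow f$ implies $\rho(f_n)\uparrow\rho(f)$.

\item[(b)] $L_{q,r}(T)$ is a $\sigma$-order continuous quasi-B.f.s.,
and $T$ has a unique extension $I_T\colon L_{q,r}(T)\to E$. Moreover,
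$M_{q,r}(I_T)\le1$.

\item[(c)] If $q<\infty$, then $L_{q,r}(T)=V$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Suppose $\rho(f)=0$ and let $g\in X(\mu)$. Then
$T(g\chi_{\{|g|\le n|f|\}})=0$ for all $n$, and in the limit
$T(g\chi_{\{f\ne0\}})=0$. Thus $f=0$ $\mu_T$-a.e.

Let $0\le f_n\uparrow f\le\infty$ pointwise and let $(g_j)$ be
admissible for $f$. Put $g=(\sum|g_j|^r)^{1/r}$ and
$\phi_n=\min\{1,f_n/g\}$, with $\phi_n=1$ where $g=0$. Then
$(\phi_ng_j)_j$ is admissible for $f_n$ and $T(\phi_ng_j)\to Tg_j$.
Hence $\rho(f_n)\uparrow\rho(f)$.

With $t=\min\{s,q\}$ it follows that
$\rho(\sum|h_n|)^t\le\sum\rho(h_n)^t$ for every sequence $(h_n)$ in
$V$. If the right side is finite, the set $A=\{\sum|h_n|=\infty\}$ has
$\rho(\chi_A)=0$, so $\sum h_n$ converges $\mu_T$-a.e. The same
inequality for the tails shows that it converges in $V$. So $V$ is
complete.

(b) The closure of a solid subspace is solid. If $q<\infty$, every
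$f\in V$ is exhaustive by Lemma \ref{LEM:rho}(b). Let $q=\infty$,
$f\in X(\mu)$ and $(A_n)$ be disjoint. Choose $|g_n|\le|f|\chi_{A_n}$
with $\rho(f\chi_{A_n})\le2\Vert Tg_n\Vert$. Since $Tg_n\to0$, the
function $f$ is exhaustive in $V$. In both cases Lemma
\ref{LEM:exhaustive} applies. As $\Vert Tf\Vert\le\rho(f)$, the
operator $T$ extends by density to a contraction $I_T$, and Lemma
\ref{LEM:rho}(b) gives $M_{q,r}(I_T)\le1$.

(c) Let $0\le f\in V$ and $\varepsilon>0$. Take $(g_j)$ admissible for
$f$ with $\sum\Vert Tg_j\Vert^q\ge\rho(f)^q-\varepsilon$. Put
$g=(\sum|g_j|^r)^{1/r}\in X(\mu)$ and $A=\{g>0\}$. Then
$\rho(f\chi_A)^q\ge\rho(f)^q-\varepsilon$, so
$\rho(f\chi_{\Omega\setminus A})^q\le\varepsilon$ by Lemma
\ref{LEM:rho}(b). The functions $\min\{f,ng\}$ belong to $X(\mu)$ and
increase to $f\chi_A$. As $f$ is exhaustive, they converge in $V$.
\end{proof}

We write $L^1(T)$ for $L_{\infty,r}(T)$, whose quasi-norm is
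\begin{equation}\label{EQ:L1norm}
\Vert f\Vert_{L^1(T)}=\sup\{\Vert Tg\Vert:\ g\in X(\mu),\ |g|\le|f|\}.
\end{equation}

\begin{remark}\label{REM:L1}
Suppose that $X(\mu)$ has the $\sigma$-property and that $S$ extends
$T$ to a $\sigma$-order continuous space $Z(\xi)$. By Lemma
\ref{LEM:rho}(c) and Remark \ref{REM:dense}, $[i]\colon Z(\xi)\to
L^1(T)$ is well defined and $S=I_T\circ[i]$. So, under the assumptions
in the first paragraph of the Introduction, $L^1(T)=L^1(m_T)$ and
$I_T=I_{m_T}$.
\end{remark}

\section{Optimal domain for $(q,r)$-concave operators}

In this section $0<r\le q<\infty$, and no condition is imposed on the
quasi-B.f.s.\ involved.

\begin{theorem}\label{THM:concave}
Let $T\colon X(\mu)\to E$ be $(q,r)$-concave and $\sigma$-order
continuous. Then $L_{q,r}(T)$ is its optimal domain for
$(q,r)$-concavity. More precisely, in the factorization
$$
\xymatrix{
X(\mu) \ar[rr]^{T} \ar@{.>}[dr]_(.45){[i]} & & E\\
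& L_{q,r}(T) \ar@{.>}[ur]_(.55){I_T}}
$$
we have $M_{q,r}(I_T)\le1$, and whenever $[i]\colon X(\mu)\to Z(\xi)$
is well defined the following statements are equivalent:
\begin{itemize}
\item[(a)] $T$ has a $(q,r)$-concave extension $S\colon Z(\xi)\to E$.

\item[(b)] $[i]\colon Z(\xi)\to L_{q,r}(T)$ is well defined.
\end{itemize}
The norm of the map in (b) is the least possible value of
$M_{q,r}(S)$. If $X(\mu)$ has the $\sigma$-property and $S$ is
$\sigma$-order continuous, then $S=I_T\circ[i]$.
\end{theorem}

\begin{proof}
If (a) holds, then $\mu_T\ll\xi$ and $\rho(f)\le M_{q,r}(S)\Vert
f\Vert_Z$ by Lemma \ref{LEM:rho}(c). Proposition \ref{PROP:space}(c)
gives (b), with $\Vert[i]\Vert\le M_{q,r}(S)$. If (b) holds, then
$I_T\circ[i]$ is a $\sigma$-order continuous extension of $T$ with
$M_{q,r}(I_T\circ[i])\le\Vert[i]\Vert$. The last assertion follows
from Remark \ref{REM:dense}.
\end{proof}

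For $0<p<\infty$, call $T$ \emph{$(p;q,r)$-power-concave} if it
satisfies \eqref{EQ:concave} with the quasi-norm of
$X(\mu)^{1/p}+X(\mu)$ on the right. Such an operator is
$(q,r)$-concave. The $(p,q)$-power-concave operators of \cite{DS} are
the $(p;\frac qp,\frac qp)$-power-concave ones.

\begin{corollary}\label{COR:power}
If $T$ is $(p;q,r)$-power-concave and $\sigma$-order continuous, then
$L_{q,r}(T)\cap L_{q,r}(T)^p$ is its optimal domain for this property,
and the extension is given by $I_T$.
\end{corollary}

\begin{proof}
Write $L=L_{q,r}(T)$ and $D=L\cap L^p$. If $S\colon Z(\xi)\to E$ is a
$(p;q,r)$-power-concave extension, Lemma \ref{LEM:rho}(c) and
Proposition \ref{PROP:space}(c) show that $[i]$ maps
$Z(\xi)^{1/p}+Z(\xi)$ into $L$. Hence it maps $Z(\xi)$ into $D$. This
applies in particular to $S=T$. Finally, $D^{1/p}+D\subset L$
continuously, so $I_T$ is $(p;q,r)$-power-concave on $D$.
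\end{proof}

By uniqueness, under the hypotheses of \cite{DS} these domains are the
ones found there. For instance $L_{q,q}(T)=qL^1(m_T)$. We now examine
the one hypothesis that is left.

\begin{theorem}\label{THM:necessity}
For a $(q,r)$-concave operator $T\colon X(\mu)\to E$, the following
statements about optimal domains for $(q,r)$-concavity are equivalent:
\begin{itemize}
\item[(a)] $T$ is $\sigma$-order continuous.

\item[(b)] $T$ has an optimal domain $D(\eta)$, and there is $c>0$
such that $[i]\colon Z(\xi)\to D(\eta)$ has norm at most
$cM_{q,r}(S)$ for every $(q,r)$-concave extension $S\colon Z(\xi)\to
E$.

\item[(c)] $T$ has an optimal domain which is $\sigma$-order
continuous.

\item[(d)] The restriction of $T$ to every quasi-B.f.s.\
$Y(\mu)\subset X(\mu)$ has an optimal domain.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{THM:concave}, (a) implies (b) and (d). Clearly (c)
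implies (a).

(b) $\Rightarrow$ (c) Let $R\colon D(\eta)\to E$ be a $(q,r)$-concave
extension. For the equivalent quasi-norm
$\rho_R+\varepsilon\Vert\cdot\Vert_D$ on $D(\eta)$, the concavity
constant of $R$ is at most $1$. Applying (b) and letting
$\varepsilon\to0$, we get $\Vert\cdot\Vert_D\le c\rho_R$. By Lemma
\ref{LEM:rho}(b), every function in $D(\eta)$ is exhaustive.

(d) $\Rightarrow$ (a) For measurable $v\ge0$, let $L^\infty_v$ be the
B.f.s.\ over $\mu$ with unit ball $\{f:|f|\le v\}$. Fix $0\le u\in
X(\mu)$ and let $D(\eta)$ be the optimal domain of $T|_{L^\infty_u}$.
By Lemma \ref{LEM:exhaustive} it suffices to show that $u$ is
exhaustive in $D(\eta)$. Suppose that $\Vert
u\chi_{A_n}\Vert_D\ge\delta>0$ for a disjoint sequence $(A_n)$, and
write $A_N=\bigcup_{n\in N}A_n$.

We select subsequences as in Drewnowski's lemma \cite{Dr}. Splitting
an infinite set $N\subset\mathbb N$ into infinitely many infinite
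parts and using Lemma \ref{LEM:rho}(b), we find infinite sets
$N'\subset N$ with $\rho_T(u\chi_{A_{N'}})$ as small as we wish. So
there are infinite sets $N_1\supset N_2\supset\cdots$ with empty
intersection such that $B_k=A_{N_k}$ satisfies
$\rho_T(u\chi_{B_k})\le4^{-k}$. Put
$$
B_0=\Omega,\qquad C_k=B_k\setminus B_{k+1},\qquad
v=\sum_{k\ge0}2^ku\chi_{C_k}.
$$
The operators $S_kf=T(f\chi_{C_k})$ on $L^\infty_v$ satisfy
$M_{q,r}(S_k)\le2^k\rho_T(u\chi_{C_k})$, which is at most $2^{-k}$ for
$k\ge1$. Hence $S=\sum_{k\ge0}S_k$ is $(q,r)$-concave. For $|f|\le u$
and $n\ge1$,
$$
\Big\Vert Tf-\sum_{k<n}S_kf\Big\Vert=\Vert T(f\chi_{B_n})\Vert\le4^{-n},
$$
so $S$ extends $T|_{L^\infty_u}$. Therefore $v\in D(\eta)$. But
$v\ge2^ku\chi_{A_n}$ for $n\in N_k$, so $\Vert v\Vert_D\ge2^k\delta$
for all $k$. This is a contradiction.
\end{proof}

The last argument shows that the limit along a free ultrafilter, which
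is a $1$-concave functional on $\ell^\infty$, has no optimal domain.
One might expect the mere existence of an optimal domain to imply (a).
This is false.

\begin{example}\label{EX:singular}
\emph{There is a positive, hence $1$-concave, functional $T$ on a
B.f.s.\ $X(\mu)$ which is not $\sigma$-order continuous and whose
optimal domain is $X(\mu)$ itself.}

Let $\mu$ be the product of counting and Lebesgue measure on $\mathbb
N\times[0,1]$. Write $f_k=f(k,\cdot)$ and let
$U=\ell^\infty(L^1[0,1])$. Let $(g^\gamma)_{\gamma<\mathfrak c}$ list,
each infinitely often, the functions $g\ge0$ outside $U$ for which all
$g_k$ are integrable. By transfinite induction we construct free
ultrafilters $\mathcal U_\gamma$, functions $0\le x^\gamma\le
g^\gamma$ in $U$, and functionals on $U$ of the form
$$
\varphi_\gamma(f)=\lim_{k,\,\mathcal U_\gamma}\int_{C^\gamma_k}f_k,
\qquad\text{with }\ \varphi_\gamma(x^\beta)=\delta_{\beta\gamma}.
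$$

At step $\gamma$, choose $k_1<k_2<\cdots$ with $\int
g^\gamma_{k_j}\ge2^j$. An infinite set has $\mathfrak c$ almost
disjoint infinite subsets. So, after passing to a subsequence,
$\{k_j\}\notin\mathcal U_\beta$ for all $\beta<\gamma$. Take $\mathcal
U_\gamma$ containing $\{k_j\}$. For each $j$ take disjoint sets
$C_w\subset[0,1]$, $w\in\{0,1\}^j$, with $\int_{C_w}g^\gamma_{k_j}=1$.
Each $\omega\in\{0,1\}^{\mathbb N}$ gives a candidate $\varphi^\omega$
for $\varphi_\gamma$, with $C^\gamma_{k_j}=C_{\omega|j}$, and
$\sum_\omega\varphi^\omega(|f|)\le\Vert f\Vert_U$. Thus each earlier
$x^\beta$ is annihilated by all but countably many candidates, and
some candidate annihilates them all. Take it as $\varphi_\gamma$, and
let $x^\gamma$ equal $g^\gamma$ on $\bigcup_j\{k_j\}\times
C_{\omega|j}$ and $0$ elsewhere. This completes the induction.

The formula
$\psi_\gamma(f)=\sup_n\varphi_\gamma(\min\{f,nx^\gamma\})$ for $f\ge0$
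defines a positive functional on $U$, and
$\psi_\gamma(x^\beta)=\delta_{\beta\gamma}$. Let $X(\mu)$ be the
B.f.s.\ of all $f\in U$ with finite norm $\Vert
f\Vert_U+\sum_\gamma\psi_\gamma(|f|)$, and put
$$
Tf=\sum_k2^{-k}\int f_k+\sum_\gamma\psi_\gamma(f).
$$
Since $T(x^\gamma\chi_{\{k\ge n\}})\ge1$ for all $n$, the functional
$T$ is not $\sigma$-order continuous.

Suppose that $T$ extends to $Z(\xi)$. The first sum shows that $\xi$
is equivalent to $\mu$. Given $0\le z\in Z(\xi)$, there is $C$ with
$Tx\le C$ for all $x\in X(\mu)$ such that $0\le x\le z$. So each $z_k$
is integrable. If $z\notin U$, then $z$ dominates infinitely many
$x^\gamma$, and $T$ is at least $n$ on the maximum of $n$ of them.
Hence $z\in U$. For a finite set $F$ of indices, take
$x=\min\{z,n\sum_{\gamma\in F}x^\gamma\}$ and let $n\to\infty$. This
gives $\sum_{\gamma\in F}\psi_\gamma(z)\le C$. Thus $z\in X(\mu)$.
\end{example}

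\section{Properties admitting optimal domains}

We return to the setting in which the general problem is posed in
\cite{DS}. Let $\CC$ be one of the following two classes:
\begin{itemize}
\item[(Q)] all $\sigma$-order continuous quasi-B.f.s.\ with the
$\sigma$-property;

\item[(B)] all $\sigma$-order continuous B.f.s.\ with the
$\sigma$-property.
\end{itemize}
\emph{From now on, the spaces $D(\eta)$ and $Z(\xi)$ in the definition
of optimal domain are taken in $\CC$.}

An \emph{ideal property} is a map $\alpha$ assigning a value in
$[0,\infty]$ to each operator from a space of $\CC$ into $E$, such
that for some fixed $0<t\le s$:
\begin{itemize}
\item[(P1)] $\Vert T\Vert\le\alpha(T)$.

\item[(P2)] $\alpha(\sum T_n)^t\le\sum\alpha(T_n)^t$ for finite or
infinite sums, whenever the right side is finite.

\item[(P3)] $\alpha(T\circ M_g)\le\alpha(T)\Vert M_g\Vert$ whenever
$\alpha(T)<\infty$ and $M_gf=gf$ is a well defined operator between
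spaces of $\CC$, possibly over different measures.
\end{itemize}
In case (B) we require $s=t=1$. We say that $T$ \emph{has $\alpha$} if
$\alpha(T)<\infty$. Examples are $M_{q,r}$ in case (Q) and the norm of
any Banach operator ideal in case (B). For a closed ideal, $\alpha$ is
the operator norm on the ideal and $\infty$ outside it.

Let $T\colon X(\mu)\to E$ be an operator with $X(\mu)\in\CC$. Denote
by $\FF$ the family of all $Y\in\CC$ over $\mu_T$ such that
$$
Y\subset L^1(T)\qquad\text{and}\qquad\alpha_Y:=\alpha(I_T|_Y)<\infty,
$$
and by $\FF_X$ the family of those members which contain $[i]X(\mu)$.
By Remark \ref{REM:dense} and \eqref{EQ:L1norm}, restricting $T$ to a
space $X_0(\mu)\subset X(\mu)$ of $\CC$ does not change the $T$-null
sets, $L^1(T)$, $I_T$ or $\FF$.

\begin{lemma}\label{LEM:reduction}
Suppose that $T$ has $\alpha$. If $Z(\xi)\in\CC$ and $S\colon
Z(\xi)\to E$ is an extension with $\alpha$, then $[i]Z(\xi)\in\FF_X$
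for a suitable quasi-norm. Consequently, $T$ has an optimal domain for
$\alpha$ if and only if $\FF_X$ has a largest member, which is then
the optimal domain.
\end{lemma}

\begin{proof}
By Remark \ref{REM:L1}, $[i]Z(\xi)\subset L^1(T)$ and $S=I_T\circ[i]$.
Since $Z(\xi)$ contains a strictly positive exhaustive function, every
disjoint family of sets of positive $\xi$-measure is countable. Take a
maximal such family consisting of $T$-null sets, and let $N$ be its
union. Then $N$ is $T$-null and the $T$-null subsets of
$\Omega\setminus N$ are $\xi$-null. So $M=M_{\chi_{\Omega\setminus
N}}$ is a well defined bijection of $[i]Z(\xi)$ onto a band of
$Z(\xi)$. With the quasi-norm $\Vert Mf\Vert_Z$, the space $[i]Z(\xi)$
is in $\CC$, and on it $I_T=S\circ M$ has $\alpha$.

It follows that a largest member of $\FF_X$ is an optimal domain.
Conversely, let $D(\eta)$ be optimal. Then $\mu_T\ll\eta$, and
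$\eta\ll\mu_T$ because $[i]X(\mu)\in\FF_X$. So $D(\eta)$ belongs to
$\FF_X$ and is its largest member.
\end{proof}

Define the \emph{$\alpha$-core} of $L^1(T)$ as the set
$$
\alpha L^1(T)=\bigcup_{Y\in\FF}Y.
$$
Let $\FF'$ consist of the members of $\FF$ in which $\Vert
f+g\Vert\le4(\Vert f\Vert+\Vert g\Vert)$, and put
$$
\Vert f\Vert_\alpha=\inf\{\alpha_Y\Vert f\Vert_Y:\ Y\in\FF',\ f\in Y\}.
$$
We do not assume that $\FF$ is directed, so even the linearity of the
core needs a proof.

\begin{theorem}\label{THM:core}
If $T$ has $\alpha$, then $\Vert\cdot\Vert_\alpha$ is a $t$-norm on
$\alpha L^1(T)$, and with it $\alpha L^1(T)$ belongs to $\CC$.
\end{theorem}

\begin{proof}
First we check that $\FF'$ has the same union as $\FF$. In case (B)
the families are equal. In case (Q), let $f\in Y\in\FF$ and let $K$ be
the quasi-triangle constant of $Y$. Take a strictly positive $u\in Y$
with $u\ge|f|$, and $p\ge1$ with $K^{1/p}\le2$. The space
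$$
Y'=\{g:\ u|g/u|^p\in Y\},\qquad
\Vert g\Vert_{Y'}=\big\Vert u|g/u|^p\big\Vert_Y^{1/p},
$$
is a weighted power of $Y$. It belongs to $\CC$ and contains $f$.
Since $|g+h|^p\le2^p(|g|^p+|h|^p)$, its quasi-triangle constant is at
most $2K^{1/p}\le4$. Since $|g|\le u+u|g/u|^p$, we have $Y'\subset Y$.
Thus $Y'\in\FF'$ by (P3).

So $\Vert\cdot\Vert_\alpha$ is finite, homogeneous and monotone on the
solid set $\alpha L^1(T)$. By \eqref{EQ:L1norm} and (P1),
\begin{equation}\label{EQ:lower}
\Vert f\Vert_{L^1(T)}\le\alpha_Y\Vert f\Vert_Y\qquad(f\in Y\in\FF),
\end{equation}
and hence $\Vert f\Vert_{L^1(T)}\le\Vert f\Vert_\alpha$.

Let $(f_n)$ be a finite or infinite sequence of nonzero functions in
the core, with $\sum\Vert f_n\Vert_\alpha^t<b<\infty$. The series
$f=\sum|f_n|$ converges in $L^1(T)$ and a.e. We claim that
\begin{equation}\label{EQ:claim}
f\in\alpha L^1(T)\qquad\text{and}\qquad\Vert f\Vert_\alpha^t\le b.
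\end{equation}
Adding to the sequence a small multiple of a strictly positive
function of $X(\mu)$, we may assume $f>0$. Choose $Y_n\in\FF'$
containing $f_n$ so that $a_n=\alpha_{Y_n}\Vert f_n\Vert_{Y_n}$
satisfies $\sum a_n^t<b$. Choose $0<c_n\le1$ with $c_n\to0$ and
$\sum(a_n/c_n)^t<b$. (For a finite sequence, conditions on limits are
void.) Rescale the quasi-norm of $Y_n$ so that $\Vert
f_n\Vert_{Y_n}=c_n$. Then $\alpha_{Y_n}=a_n/c_n$ by (P3).

The functions $\phi_n=|f_n|/f$ form a partition of unity. Put
$$
Y=\big\{g\in L^0(\mu_T):\ g\phi_n\in Y_n\text{ for all }n,\ \Vert
g\phi_n\Vert_{Y_n}\to0\big\},\qquad
\Vert g\Vert_Y=\max_n\Vert g\phi_n\Vert_{Y_n}.
$$
This is a solid space with quasi-triangle constant at most $4$, and it
is normed in case (B). It contains $f$, with $\Vert f\Vert_Y\le1$.

If $(g_k)$ is Cauchy in $Y$, then $(g_k\phi_n)_n$ converges to some
$(h_n)$ in the $c_0$-sum of the $Y_n$. Along a diagonal subsequence,
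$g_k\phi_n\to h_n$ a.e.\ for every $n$. The sets $\{\phi_n>0\}$ cover
$\Omega$ up to a null set, so this subsequence converges a.e.\ to a
function $g$ with $g\phi_n=h_n$. Hence $Y$ is complete. If
$g_k\downarrow0$ in $Y$, then $\Vert g_k\phi_n\Vert_{Y_n}$ tends to
$0$ for each $n$ and is dominated by the null sequence $\Vert
g_1\phi_n\Vert_{Y_n}$. So $\Vert g_k\Vert_Y\to0$, and $Y\in\CC$.

For $g\in Y$, \eqref{EQ:lower} gives $\Vert
g\phi_n\Vert_{L^1(T)}\le(a_n/c_n)\Vert g\Vert_Y$. Thus $g=\sum
g\phi_n$ converges in $L^1(T)$. Consequently $Y\subset L^1(T)$ and
$$
I_T|_Y=\sum_n\,(I_T|_{Y_n})\circ M_{\phi_n},
$$
where each $M_{\phi_n}\colon Y\to Y_n$ is a contraction. By (P2) and
(P3), $\alpha_Y^t\le\sum(a_n/c_n)^t<b$. This proves \eqref{EQ:claim}.

For finite sequences, \eqref{EQ:claim} says that the core is a
$t$-normed linear space. Applied to the tails of a series, it gives
completeness. If $f_n\downarrow0$ and $f_1\in Y\in\FF'$, then $\Vert
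f_n\Vert_\alpha\le\alpha_Y\Vert f_n\Vert_Y\to0$. Finally, the core
contains $[i]X(\mu)$ and so has the $\sigma$-property.
\end{proof}

Say that $\alpha$ \emph{passes to sums} if an operator on $Y_1+Y_2$
has $\alpha$ whenever its restrictions to $Y_1,Y_2\in\CC$ do. Every
surjective operator ideal passes to sums, as $Y_1+Y_2$ is a quotient
of $Y_1\oplus Y_2$.

\begin{theorem}\label{THM:general}
Suppose that $T$ has $\alpha$. The following statements are
equivalent:
\begin{itemize}
\item[(a)] $I_T\colon\alpha L^1(T)\to E$ has $\alpha$.

\item[(b)] The restriction of $T$ to every $X_0(\mu)\subset X(\mu)$ in
$\CC$ has an optimal domain for $\alpha$.
\end{itemize}
In this case the optimal domain of $T$ is $\alpha L^1(T)$. If $\alpha$
passes to sums, (a) and (b) are also equivalent to
\begin{itemize}
\item[(c)] $T$ has an optimal domain for $\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) The core is the largest member of $\FF$, hence
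of each $\FF_{X_0}$. Apply Lemma \ref{LEM:reduction}.

(b) $\Rightarrow$ (a) Let $D$ be the largest member of $\FF_X$ and let
$Y\in\FF$. The space $X_0(\mu)=\{f\in X(\mu):[i]f\in Y\}$, with the
maximum of the two quasi-norms, belongs to $\CC$. Both $[i]X(\mu)$ and
$Y$ belong to $\FF_{X_0}$, so they are contained in its largest member
$D_0$. Then $D_0\in\FF_X$, whence $Y\subset D_0\subset D$. Therefore
$D=\alpha L^1(T)$ as sets. By Theorem \ref{THM:core} their quasi-norms
are equivalent, and (a) follows.

Clearly (b) implies (c). If (c) holds and $\alpha$ passes to sums,
then $D+Y\in\FF_X$ for all $Y\in\FF$, and again $D=\alpha L^1(T)$.
\end{proof}

We say that $\alpha$ \emph{admits optimal domains} if every operator
with $\alpha$ has one. We call $\alpha$ \emph{local} if an operator
$R$ on a space $W(\eta)\in\CC$ has $\alpha$ as soon as each $f\in
W(\eta)$ belongs to some $Y(\eta)\subset W(\eta)$ in $\CC$ on which
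$R$ has $\alpha$.

\begin{corollary}\label{COR:local}
An ideal property admits optimal domains if and only if it is local.
The optimal domain of $T$ is then $\alpha L^1(T)$, and the extension
is $I_T$.
\end{corollary}

\begin{proof}
If $\alpha$ is local, Theorem \ref{THM:core} shows that (a) of Theorem
\ref{THM:general} always holds. Conversely, let $\alpha$ admit optimal
domains and let $R$ be as in the definition of locality. Let $T$ be
the restriction of $R$ to one of the spaces $Y(\eta)$. All these
restrictions share with $R$ the operator $I_T$ and the family $\FF$.
By Lemma \ref{LEM:reduction}, $[i]$ maps each $Y(\eta)$, and hence
$W(\eta)$, into $\alpha L^1(T)$. By Theorem \ref{THM:general}, $I_T$
has $\alpha$ on this space. So $R=I_T\circ[i]$ has $\alpha$.
\end{proof}

The criterion becomes an inequality for maximal ideals. For the rest
of the paper we are in case (B). Let $\alpha$ be the norm of a
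\emph{maximal} Banach operator ideal. This means that
$\alpha(T)=\sup\alpha(QTJ)$, where $J$ runs over the inclusions of
finite dimensional subspaces and $Q$ over the quotient maps of finite
rank. By a small perturbation,
\begin{equation}\label{EQ:maximal}
\alpha(T)=\sup_F\alpha(T|_F)
\end{equation}
for any upward directed family of finite dimensional subspaces $F$
with dense union. Let $\tau(x_1,\dots,x_n)$ be the $\alpha$-norm of
the operator $\ell^\infty_n\to E$ sending $e_j$ to $x_j$. Let
$\tilde\alpha(T)$ be the least $C\le\infty$ such that
$$
\tau(Tf_1,\dots,Tf_n)\le C\,\Big\Vert\sum_{j=1}^nf_j\Big\Vert_X
\qquad\text{for all disjoint }f_1,\dots,f_n.
$$
Then $\Vert T\Vert\le\tilde\alpha(T)\le\alpha(T)$.

\begin{theorem}\label{THM:maximal}
For a maximal Banach operator ideal the following statements are
equivalent:
\begin{itemize}
\item[(a)] It admits optimal domains, for all measurable spaces and
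all Banach spaces $E$.

\item[(b)] There is $c$ such that $\alpha(T)\le c\,\tilde\alpha(T)$
for all operators on finite dimensional Banach lattices.

\item[(c)] There is $c$ such that $\alpha(T)\le c\,\tilde\alpha(T)$
for all operators on $\sigma$-order continuous B.f.s.
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) Otherwise there are $T_n\colon X_n\to E_n$ on
finite dimensional lattices with $\tilde\alpha(T_n)\le2^{-n}$ and
$\alpha(T_n)\ge n$. Let $T\colon X\to E$ be their direct sum, acting
between the $\ell^1$-sums, and regard $X$ as a B.f.s.\ on $\mathbb N$.
Then $\tilde\alpha(T)\le1$ and $\alpha(T)=\infty$. Every $f\in X$ lies
in a weighted space $Y=\{va:a\in c_0\}$, normed by $\Vert
a\Vert_\infty$, with $v\in X$ strictly positive. By
\eqref{EQ:maximal},
$$
\alpha(T|_Y)=\sup_n\tau\big(T(v_1e_1),\dots,T(v_ne_n)\big)\le\Vert v\Vert_X.
$$
So $\alpha$ is not local, contrary to Corollary \ref{COR:local}.

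(b) $\Rightarrow$ (c) Apply \eqref{EQ:maximal} to the sublattices
spanned by finitely many disjoint characteristic functions.

(c) $\Rightarrow$ (a) Let $R\colon W(\eta)\to E$ be as in the
definition of locality. Let $\pi(f)$ be the supremum of
$\tau(Rf_1,\dots,Rf_n)$ over disjoint families with $|\sum
f_j|\le|f|$. If $f\in Y(\eta)$, then $\pi(f)\le\alpha(R|_Y)\Vert
f\Vert_Y$, so $\pi$ is finite everywhere. It is bounded on the unit
ball, since $\Vert g_n\Vert_W\le1$ and $\pi(g_n)\ge4^n$ would give
$\pi(\sum2^{-n}|g_n|)=\infty$. Hence $\tilde\alpha(R)<\infty$, and $R$
has $\alpha$. Thus $\alpha$ is local.
\end{proof}

For the definitions in the next result see \cite{DJT}.

\begin{corollary}
For $1\le r\le q<\infty$, the $(q,r)$-summing operators admit optimal
domains if and only if $r=1$ and $q>2$. For $2\le q<\infty$, the
operators of Rademacher cotype $q$ admit optimal domains if and only
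if $q>2$. In the positive cases the optimal domain is $L_{q,1}(T)$.
\end{corollary}

\begin{proof}
Let $q>2$. For an operator on a Banach lattice, cotype $q$ implies
$(q,1)$-summability, which implies $(q,1)$-concavity. By a theorem of
Maurey, the latter implies $(q,2)$-concavity \cite[Chapter 16]{DJT}.
By Khintchine's inequality this in turn implies cotype $q$. So Theorem
\ref{THM:concave} gives the positive assertions.

For the negative ones we use Theorem \ref{THM:maximal}. The weak
$\ell^r$-norm of a family $(a_k)$ in $\ell^\infty_n$ is
$\Vert(\sum|a_k|^r)^{1/r}\Vert_\infty$. Hence the $(q,r)$-summing norm
satisfies $\tilde\pi_{q,r}\le M_{q,r}$. The identity of $\ell^q$ is
$(q,r)$-concave. It is not $(q,r)$-summing if $r>1$, as the unit
vectors show, nor if $r=1$ and $q<2$, by the Dvoretzky--Rogers
theorem.

It remains to consider cotype $2$ and $\pi_{2,1}$. Below, $c$ denotes
various positive absolute constants and $N$ is large. Let $X_N$ be
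$\mathbb R^N$ with the Lorentz norm
$$
\Vert a\Vert=\int_0^\infty\#\{k:|a_k|>\lambda\}^{1/2}\,d\lambda.
$$
By Minkowski's inequality it satisfies a lower $2$-estimate with
constant $1$. In any Banach lattice with this property,
$M_{2,1}(\mathrm{id})\le c$ and
$$
\Big(\mathbb E\Big\Vert\sum\varepsilon_jx_j\Big\Vert^2\Big)^{\frac12}
\le c\,\Big\Vert\Big(\sum|x_j|^2\Big)^{\frac12}\Big\Vert,
$$
see \cite[1.f.6, 1.f.7 and 1.d.6]{LT}. Let $x_1,\dots,x_N$ be the
cyclic shifts of $(k^{-1/2})_{k\le N}$ and let $h=\sum_{k\le N}1/k$.
Then $\Vert x_j\Vert\ge h/2$ and
$\Vert(\sum|x_j|^2)^{1/2}\Vert=(Nh)^{1/2}$. Therefore
\begin{equation}\label{EQ:Lorentz}
\Big(\sum\Vert x_j\Vert^2\Big)^{\frac12}\ge c\sqrt{\log N}\,
\Big(\mathbb E\Big\Vert\sum\varepsilon_jx_j\Big\Vert^2\Big)^{\frac12}.
\end{equation}

Montgomery-Smith and Talagrand \cite{MT} proved that the cotype $2$
constant of any operator $u$ on $\ell^\infty_N$ satisfies $C_2(u)\le
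c\log\log N\,\pi_{2,1}(u)$. So the identity of $X_N$ has $\tilde
C_2\le c\log\log N$, whereas $C_2\ge c\sqrt{\log N}$ by
\eqref{EQ:Lorentz}.

Finally, the lattice $L^2(\{-1,1\}^N;X_N)$ also has a lower
$2$-estimate with constant $1$, so its identity has
$\tilde\pi_{2,1}\le c$. Testing on the vectors $\varepsilon_jx_j$ and
using \eqref{EQ:Lorentz}, we get $\pi_{2,1}\ge c\sqrt{\log N}$.
\end{proof}

\section{Optimal domain for Dunford--Pettis operators}

Let $E$ be a Banach space and $X(\mu)$ a $\sigma$-order continuous
B.f.s.\ with the $\sigma$-property, so that $L^1(T)=L^1(m_T)$. Recall
that an operator is \emph{Dunford--Pettis} if it maps weakly null
sequences to norm null ones. It is \emph{strictly singular} if it is
bounded below on no infinite dimensional subspace. Both classes are
closed ideals. Neither is surjective, so we need a substitute for the
last part of Theorem \ref{THM:general}.

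\begin{theorem}\label{THM:DP}
Let $\mathcal A$ be the ideal of Dunford--Pettis operators or that of
strictly singular operators, and let $T\colon X(\mu)\to E$ belong to
$\mathcal A$. For every $f\in L^1(m_T)$ there is a $\sigma$-order
continuous B.f.s.\ $Z\subset L^1(m_T)$, containing $[i]X(\mu)$ and
$f$, on which $I_{m_T}$ belongs to $\mathcal A$.
\end{theorem}

\begin{proof}
Write $W=L^1(m_T)$ and $I=I_{m_T}$. By Lemma \ref{LEM:reduction} we
may assume $\mu=\mu_T$, so that $X=X(\mu)\subset W$. Let $u\in X$ be
strictly positive. Replacing $f$ by $|f|+u$, we may assume $f>0$.
Choose $n_1<n_2<\cdots$ so that the sets $H_k=\{f\le n_ku\}$ satisfy
$\Vert f\chi_{\Omega\setminus H_k}\Vert_W\le4^{-k}$. Put
$$
H_0=\emptyset,\qquad\Omega_k=H_k\setminus H_{k-1},\qquad
g_k=2^kf\chi_{\Omega_k},\qquad g=\sum_{k\ge1}g_k.
$$
Then $g_k\in X$ and $\sum\Vert g_k\Vert_W<\infty$. Let $Y$ be the
B.f.s.\ of all $y$ with
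$$
\Vert y\Vert_Y=\sum_k\Vert(y/g)\chi_{\Omega_k}\Vert_\infty<\infty.
$$
We have $f\in Y$, and $|y|\le\Vert y\Vert_Y\,g$ for $y\in Y$. Put
$Z=X+Y\subset W$. Since $y\chi_{H_k}\in X$ and $y\chi_{H_k}\to y$ in
$Y$, the space $X$ is dense in $Z$. So $Z$ is $\sigma$-order
continuous by Lemma \ref{LEM:exhaustive}.

Call $A\in\Sigma$ \emph{good} if $\sup_k\Vert
g_k\chi_A\Vert_X<\infty$. Every measurable subset of some $H_k$ is
good. If $A$ is good, then
$$
\sum_k\Vert y\chi_{A\cap\Omega_k}\Vert_X\le\Vert
y\Vert_Y\sup_k\Vert g_k\chi_A\Vert_X\qquad(y\in Y).
$$
Hence $M_{\chi_A}$ maps $Z$ boundedly into $X$, and $I\circ
M_{\chi_A}\colon Z\to E$ belongs to $\mathcal A$.

We now select functions $z_j\in Z$, integers $0=k_0<k_1<\cdots$ and
sets $A_j\subset H_{k_j}\setminus H_{k_{j-1}}$. At step $j$, the set
$B_j=H_{k_{j-1}}\setminus(A_1\cup\dots\cup A_{j-1})$ is known and is
good. Choose $z_j$, in a way to be specified below, with
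\begin{equation}\label{EQ:choice}
\Vert z_j\Vert_Z\le1\qquad\text{and}\qquad
\Vert I(z_j\chi_{B_j})\Vert\le2^{-j}.
\end{equation}
Then take $k_j>k_{j-1}$ with $\Vert z_j\chi_{\Omega\setminus
H_{k_j}}\Vert_W\le2^{-j}$, and set
$$
A_j=\{|z_j|>3g\}\cap(H_{k_j}\setminus H_{k_{j-1}}).
$$
We can write $z_j=x+y$ with $\Vert x\Vert_X\le2$ and $|y|\le2g$. Then
$g\le|x|$ on $A_j$, so $\Vert g\chi_{A_j}\Vert_X\le2$. Each $\Omega_k$
meets at most one $A_j$. Therefore $A=\bigcup_jA_j$ is good.

Split $\Omega\setminus A$ into its parts in $H_{k_{j-1}}$, in
$H_{k_j}\setminus H_{k_{j-1}}$ and outside $H_{k_j}$. The first part
is $B_j$, and on the second $|z_j|\le3g$. Thus
$$
\Vert I(z_j\chi_{\Omega\setminus A})\Vert\le
2^{-j}+3\sum_{k_{j-1}<k\le k_j}\Vert g_k\Vert_W+2^{-j}.
$$
For any choices satisfying \eqref{EQ:choice}, we have therefore
\begin{equation}\label{EQ:split}
I\circ M_{\chi_A}\in\mathcal A\qquad\text{and}\qquad
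\sum_j\Vert I(z_j\chi_{\Omega\setminus A})\Vert<\infty.
\end{equation}

Let $\mathcal A$ be the Dunford--Pettis ideal, and consider a weakly
null sequence in the unit ball of $Z$. Since $I\circ M_{\chi_{B_j}}$
is Dunford--Pettis, all its terms from some point on satisfy
\eqref{EQ:choice}. So $(z_j)$ can be chosen as a subsequence, and
\eqref{EQ:split} gives $Iz_j\to0$. Thus every weakly null sequence in
$Z$ has a subsequence whose image is norm null. This means that $I$ is
Dunford--Pettis on $Z$.

Let $\mathcal A$ be the strictly singular ideal, and suppose that $I$
is bounded below on a closed infinite dimensional subspace $F\subset
Z$. Every subspace of finite codimension in $F$ contains a unit vector
satisfying \eqref{EQ:choice}. By Mazur's construction, $(z_j)$ can
then be chosen as a normalized basic sequence in $F$. By
\eqref{EQ:split}, $I\circ M_{\chi_{\Omega\setminus A}}$ is nuclear on
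its closed span. So $I$ is strictly singular on that span, which is a
contradiction.
\end{proof}

The next result includes the theorems of Okada \cite{O} on compact and
weakly compact operators.

\begin{corollary}\label{COR:DP}
Let $\mathcal A$ be the ideal of Dunford--Pettis operators, the ideal
of strictly singular operators, or any closed surjective operator
ideal. An operator $T\colon X(\mu)\to E$ in $\mathcal A$ has an
optimal domain for $\mathcal A$ if and only if $I_{m_T}\colon
L^1(m_T)\to E$ belongs to $\mathcal A$. The optimal domain is then
$L^1(m_T)$.
\end{corollary}

\begin{proof}
For the first two ideals, Theorem \ref{THM:DP} says that the members
of $\FF_X$ cover $L^1(T)$, and Lemma \ref{LEM:reduction} applies.

For a closed surjective ideal, by Theorem \ref{THM:general} it
suffices to show that the core is $L^1(T)$. Let $Y$ be $[i]X(\mu)$,
normed as in Lemma \ref{LEM:reduction}. For the equivalent norms
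$\Vert\cdot\Vert_{L^1(T)}+\varepsilon\Vert\cdot\Vert_Y$, the operator
$I_T|_Y$ is a contraction in $\mathcal A$. Hence $\Vert
f\Vert_\alpha=\Vert f\Vert_{L^1(T)}$ for $f\in Y$. Since $Y$ is dense
in $L^1(T)$ and the core is complete, the two spaces coincide.
\end{proof}

The corollary does not hold for all closed ideals, and (c) does not
imply (a) in Theorem \ref{THM:general} without some assumption on
$\alpha$.

\begin{example}\label{EX:Hilbert}
Let $\mathcal A$ be the closure of the ideal of operators which factor
through a Hilbert space, and let $T\colon\ell^2\to c_0$ be the
inclusion. Then $I_{m_T}$ is the identity of $c_0$. It is not weakly
compact, so it is not in $\mathcal A$. As in the preceding proof, the
core is $c_0$. Nevertheless, $\ell^2$ is the optimal domain of $T$ for
$\mathcal A$.

Indeed, let $\ell^2\subset Z\subset c_0$ be a B.f.s.\ whose inclusion
$J$ into $c_0$ belongs to $\mathcal A$. The unit vectors $e_n$ are
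bounded in $Z$. So there are a Hilbert space $H$ and operators
$P\colon Z\to H$ and $Q\colon H\to c_0$ with $\Vert
Je_n-QPe_n\Vert\le\frac12$ for all $n$. Then $\Vert
Pe_n\Vert\ge\delta=(2\Vert Q\Vert)^{-1}$. By the parallelogram law,
for $z\in Z$ and every $N$,
$$
\delta^2\sum_{n\le N}|z_n|^2\le\mathbb E\Big\Vert P\sum_{n\le
N}\varepsilon_nz_ne_n\Big\Vert^2\le\Vert P\Vert^2\Vert z\Vert_Z^2.
$$
Hence $Z=\ell^2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{CJJS} J. M. Calabuig, E. Jim\'enez Fern\'andez, M. A. Juan
and E. A. S\'anchez P\'erez, \emph{Optimal extensions of compactness
properties for operators on Banach function spaces}, Topology Appl.
\textbf{203} (2016), 57--66.

\bibitem{CR} G. P. Curbera and W. J. Ricker, \emph{Optimal domains for
kernel operators via interpolation}, Math. Nachr. \textbf{244} (2002),
47--63.

\bibitem{DS} O. Delgado and E. A. S\'anchez P\'erez, \emph{Optimal
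domain of $q$-concave operators and vector measure representation of
$q$-concave Banach lattices}, arXiv:1511.02337.

\bibitem{DS2} O. Delgado and E. A. S\'anchez P\'erez, \emph{Optimal
extensions for $p$-th power factorable operators}, Mediterr. J. Math.
\textbf{13} (2016), 4281--4303.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely
Summing Operators}, Cambridge University Press, Cambridge, 1995.

\bibitem{Dr} L. Drewnowski, \emph{Equivalence of Brooks--Jewett,
Vitali--Hahn--Saks and Nikodym theorems}, Bull. Acad. Polon. Sci.
S\'er. Sci. Math. Astronom. Phys. \textbf{20} (1972), 725--731.

\bibitem{GLTT} E. Garc\'{\i}a-S\'anchez, D. H. Leung, M. A. Taylor and
P. Tradacete, \emph{Banach lattices with upper $p$-estimates:
Renorming and factorization}, arXiv:2601.11056.

\bibitem{KM} N. J. Kalton and S. J. Montgomery-Smith,
\emph{Set-functions and factorization}, Arch. Math. (Basel)
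\textbf{61} (1993), 183--200.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach
Spaces II}, Springer, Berlin, 1979.

\bibitem{MT} S. J. Montgomery-Smith and M. Talagrand, \emph{The
Rademacher cotype of operators from $\ell_\infty^N$}, Proc. Amer.
Math. Soc. \textbf{112} (1991), 187--194.

\bibitem{O} S. Okada, \emph{Does a compact operator admit a maximal
domain for its compact linear extension?}, in: Vector Measures,
Integration and Related Topics, Oper. Theory Adv. Appl. \textbf{201},
Birkh\"auser, Basel, 2010, 313--322.

\bibitem{ORS} S. Okada, W. J. Ricker and E. A. S\'anchez P\'erez,
\emph{Optimal Domain and Integral Extension of Operators Acting in
Function Spaces}, Oper. Theory Adv. Appl. \textbf{180}, Birkh\"auser,
Basel, 2008.

\bibitem{RT} Y. Raynaud and P. Tradacete, \emph{Interpolation of
Banach lattices and factorization of $p$-convex and $q$-concave
operators}, Integral Equations Operator Theory \textbf{66} (2010),
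79--112.

\bibitem{R} S. Reisner, \emph{Operators which factor through convex
Banach lattices}, Canad. J. Math. \textbf{32} (1980), 1482--1500.

\end{thebibliography}

\end{document}
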